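\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title[Nice Bases by Interpolation]{Nice Bases for a Generic Plane Branch by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fortuny Ayuso and Rib\'on proved that the K\"ahler differentials on a generic plane branch of a given equisingularity class have a triangular $\mathbb{C}[[x]]$-basis whose values are increasing and pairwise incongruent modulo the multiplicity. We deduce their theorem from Lagrange's interpolation formula and one induction on the exponents of the Puiseux series.

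The same argument yields their algorithm for the generic semimodule and their theorem for $1$-forms preserving a normal crossings divisor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Suppose that the leading terms of two $1$-forms cancel along a generic plane branch. What is the order of the form that is left? This question is the main difficulty in the construction of a nice basis of K\"ahler differentials by Fortuny Ayuso and Rib\'on \cite{FR}. We answer it by interpolation and obtain a short proof of their main theorem.

Fix an equisingularity class of singular plane branches, with multiplicity $n$ and Puiseux characteristic exponents $\beta_1<\dots<\beta_g$. Put $e_0=n$, $e_l=\gcd(e_{l-1},\beta_l)$ and $n_l=e_{l-1}/e_l$, so that $n_l\geq 2$ and $e_g=1$. Let $\beta_0$ be either $\beta_1$ or a positive multiple of $n$ smaller than $\beta_1$. The \emph{set of exponents} is
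\[
\mathcal{E}=\bigcup_{l=0}^{g}\{m\in e_l\mathbb{Z} : m\geq\beta_l\},
\]
and $\mathcal{C}$ is the set of parametrized analytic branches
\[
\Gamma(t)=\Big(t^n,\sum_{\beta\in\mathcal{E}}a_{\beta,\Gamma}t^{\beta}\Big),
\qquad a_{\beta_1,\Gamma}\cdots a_{\beta_g,\Gamma}\neq0 .
\]
The choice $\beta_0=n$ gives every branch of the class that is not tangent to $x=0$. The choice $\beta_0=\beta_1$ gives the arranged class of \cite{FR}.

Let $\hat{\Omega}=\mathbb{C}[[x,y]]dx\oplus\mathbb{C}[[x,y]]dy$. The \emph{value} of $\omega\in\hat\Omega$ on $\Gamma$ is $\nu_\Gamma(\omega)=\ord_t(t\,\Gamma^*\omega/dt)$. The finite values form the \emph{semimodule} $\Lambda_\Gamma$, and $\mathcal{I}_\Gamma$ denotes the kernel of $\Gamma^*$. For $k\geq0$, write
\[
\overline{\Omega}_{2k+1}=y^k dx,\qquad \overline{\Omega}_{2k+2}=y^k dy .
\]

\begin{teo}[{\cite[Theorem 1.1]{FR}}]\label{teo:nice}
There are a nonempty Zariski open set $U\subset\mathcal{C}$, integers $\lambda_1<\dots<\lambda_n$, and polynomial $1$-forms $\Omega_{1,\Gamma},\dots,\Omega_{n,\Gamma}$ depending polynomially on the coefficients of $\Gamma$, such that for every $\Gamma\in U$:
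\begin{itemize}
\item $\hat{\Omega}=\mathbb{C}[[x]]\Omega_{1,\Gamma}\oplus\dots\oplus\mathbb{C}[[x]]\Omega_{n,\Gamma}\oplus\mathcal{I}_\Gamma$;
\item $\nu_\Gamma(\Omega_{j,\Gamma})=\lambda_j$ for $1\leq j\leq n$, and these values are pairwise incongruent modulo $n$;
\item $\Omega_{j,\Gamma}\in\mathbb{C}^*\overline{\Omega}_j+\sum_{k<j}\mathbb{C}[[x]]\overline{\Omega}_k$ for $1\leq j\leq n$.
\end{itemize}
In particular, $\Lambda_\Gamma=\bigcup_j(\lambda_j+n\mathbb{Z}_{\geq0})$.
\end{teo}

The proof also computes the $\lambda_j$. We write $\rho'$ for the successor of $\rho$ in $\mathcal{E}$. As usual, $\overline\beta_1=\beta_1$ and $\overline\beta_{l+1}=n_l\overline\beta_l-\beta_l+\beta_{l+1}$.

\begin{teo}[{\cite[Theorem 1.2]{FR}}]\label{teo:algorithm}
Start with $\rho=\beta_0$ and with the list $v$ of the first $2n/\gcd(n,\beta_0)$ terms of
\[
n,\ \beta_0,\ n+\beta_0,\ 2\beta_0,\ n+2\beta_0,\ 3\beta_0,\ \dots
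\]
Repeat the following operations.
\begin{enumerate}
\item Add $\rho'-\rho$, simultaneously, to all the entries of $v$ that are congruent modulo $n$ to an earlier entry.
\item If $\rho'$ is a characteristic exponent $\beta_k$, replace $v$ by the concatenation of $v,\ v+\overline\beta_k,\ \dots,\ v+(n_k-1)\overline\beta_k$.
\item Replace $\rho$ by $\rho'$.
\end{enumerate}
After finitely many rounds, $\rho\geq\beta_g$ and the first $n$ entries of $v$ are pairwise incongruent modulo $n$. These entries are then $\lambda_1,\dots,\lambda_n$.
\end{teo}

The semimodule is the main invariant in the analytic classification of branches by Hefez and Hernandes \cite{HH}, and Delorme \cite{De} described its structure for $g=1$. The construction that we use for arbitrary $g$ is the one in \cite{FR}: cancel the leading terms of forms with congruent values, and multiply by powers of an approximate root at each characteristic exponent. The idea of bringing in the Puiseux coefficients one at a time, so that the newest one prevents further cancellation, also comes from \cite{FR}, where a similar idea is credited to Casas-Alvero. The method is extended to non-generic branches in \cite{FR2}.

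What we simplify is the proof that the construction works. In \cite{FR} each form carries a leading variable, a degree and an infinite sequence of rational numbers, its $c$-sequence. These data must be followed through all products and cancellations, and the first cancellation after each characteristic exponent needs its own case analysis. Here they are replaced by a single number, the order along the branch of the coefficient $B$ of $A\,dx+B\,dy$. This suffices because of Lemma \ref{lem:key}, an identity that compares the branch with any of its truncations. It holds for \emph{every} form of small degree in $y$, however the form was obtained. The constant in it that must not vanish is a character sum, which is visibly positive.

The closest precedent for that lemma is due to de Abreu and Hernandes \cite[Section 4]{AH}; see also \cite[Section 2]{Ab}. They use the order of $B$ to pass from a semiroot to the branch, and they obtain formula \eqref{equ:min} below, for suitable forms, when the series is cut just before a characteristic exponent. We need the formula at every exponent. None of the results of these papers is used in our proofs, which rely only on Lagrange interpolation and Weierstrass division.

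Section \ref{sec:setting} contains the notation. Theorems \ref{teo:nice} and \ref{teo:algorithm} are proved in section \ref{sec:empty}. Section \ref{sec:divisor} extends them to forms preserving a normal crossings divisor $E$. We do not revisit the application to Genzmer's dimension formula \cite{Ge} given in \cite{FR}.

\section{The equisingularity class and its truncations}\label{sec:setting}

\subsection{The level of an exponent}
Set $\beta_{g+1}=\infty$. An exponent $\rho\in\mathcal{E}$ has \emph{level} $l$ if $\beta_l\leq\rho<\beta_{l+1}$. In that case $e_l$ divides all the exponents up to $\rho$, and
\begin{equation}\label{equ:next}
\rho'=\min(\rho+e_l,\ \beta_{l+1}).
\end{equation}
For $0\leq l\leq g$, put
\[
N_l=\frac{n}{e_l},\qquad d_l=\sum_{i=1}^{l}\frac{e_{i-1}-e_i}{e_l}\,\beta_i\ \in e_l\mathbb{Z}.
\]
We have $d_0=0$ and $d_{l+1}+\beta_{l+1}=n_{l+1}(d_l+\beta_{l+1})$. By induction,
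\begin{equation}\label{equ:d}
d_l+\beta_{l+1}=\overline\beta_{l+1}\quad\text{and}\quad d_{l+1}+\beta_{l+1}=n_{l+1}\overline\beta_{l+1}\qquad(0\leq l<g).
\end{equation}

\subsection{The two orders of a $1$-form}
Let $R$ be the ring of complex polynomials in indeterminates $a_\beta$, $\beta\in\mathcal{E}$. Let $K$ be its field of fractions and $R_\rho=\mathbb{C}[a_\beta:\beta\leq\rho]$. We denote by $O(t)$ any element of $tK[[t]]$, and we put
\[
D=t\frac{d}{dt},\qquad \varphi=\sum_{\beta\in\mathcal{E}}a_\beta t^\beta .
\]
Given $A,B\in R[x,y]$, $\omega=A\,dx+B\,dy$ and $h\in R[[t]]$, write
\[
B[h]=B(t^n,h),\qquad \omega[h]=nt^nA[h]+B[h]\,Dh .
\]
The substitution $a_\beta=a_{\beta,\Gamma}$ turns $\omega$ into a form $\omega_\Gamma\in\hat\Omega$, and it turns $\omega[\varphi]$ into $t\,\Gamma^*\omega_\Gamma/dt$.

\begin{defi}
For $\omega=A\,dx+B\,dy$ as above, we set
\[
\nu(\omega)=\ord\omega[\varphi],\qquad \mu(\omega)=\ord B[\varphi],
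\]
where $\ord 0=\infty$. We call $\nu(\omega)$ the \emph{value} of $\omega$. If it is finite, $\lc(\omega)\in R\setminus\{0\}$ denotes the coefficient of $t^{\nu(\omega)}$ in $\omega[\varphi]$.
\end{defi}

\subsection{Truncations and approximate roots}\label{subsec:trunc}
The following computation is classical (cf. \cite[Chapter II]{Za}). Fix $\rho\in\mathcal{E}$ of level $l$ and let
\[
\psi=\sum_{\beta\leq\rho}a_\beta t^\beta\in R_\rho[t^{e_l}].
\]
Let $W_m$ be the group of $m$-th roots of unity and $G_i=W_{e_i}/W_{e_l}$, so that $G_0\supset\dots\supset G_l=\{1\}$. The group $G=G_0$ has order $N_l$. It acts on $K((t^{e_l}))$ by $h^\zeta(t)=h(\zeta t)$, and this action fixes $t^n$ and commutes with $D$. For $\zeta\in G$, put
\[
u_\zeta=\varphi-\psi^\zeta,\qquad c(\zeta)=\ord u_\zeta .
\]
Then $u_1=a_{\rho'}t^{\rho'}(1+O(t))$. If $\zeta\in G_{i-1}\setminus G_i$, the first exponent $\beta$ with $\zeta^\beta\neq1$ is $\beta_i$. So $\psi-\psi^\zeta$ has order $\beta_i<\rho'$ and has the same leading term as $u_\zeta$. Thus $c(1)=\rho'$ and $c=\beta_i$ on $G_{i-1}\setminus G_i$. In terms of indicator functions,
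\begin{equation}\label{equ:c}
c=\beta_0\mathbf{1}_{G}+\sum_{i=1}^{l}(\beta_i-\beta_{i-1})\mathbf{1}_{G_{i-1}}+(\rho'-\beta_l)\mathbf{1}_{\{1\}} .
\end{equation}

Define $f$ and $p$ by
\[
f(t^n,y)=\prod_{\zeta\in G}(y-\psi^\zeta),\qquad p=\prod_{\zeta\neq1}(\psi-\psi^\zeta).
\]
The first product is $G$-invariant, so it does define a polynomial $f\in R_\rho[x,y]$, monic of degree $N_l$ in $y$. Since $f[\varphi]=\prod_\zeta u_\zeta$ and $G_{i-1}\setminus G_i$ has $(e_{i-1}-e_i)/e_l$ elements, we get
\begin{equation}\label{equ:f}
f[\varphi]=a_{\rho'}t^{\rho'}p\,(1+O(t)),\qquad \ord p=d_l .
\end{equation}
When $\rho'=\beta_{l+1}$, the polynomial $f$ is the approximate root used in \cite{FR}, and $\ord f[\varphi]=\overline\beta_{l+1}$ by \eqref{equ:d}.

\section{Case $E=\emptyset$}\label{sec:empty}

\subsection{The basic step --- interpolation}
We keep the notation of subsection \ref{subsec:trunc}.

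\begin{lem}\label{lem:key}
Let $\omega=A\,dx+B\,dy$, where $A,B\in R[x,y]$ have degree less than $N_l$ in $y$. Then $B[\varphi]=B[\psi](1+O(t))$, and there is an integer $r>0$ such that
\begin{equation}\label{equ:key}
\omega[\varphi]=\omega[\psi]\,(1+O(t))+a_{\rho'}t^{\rho'}B[\psi]\,(r+O(t)).
\end{equation}
\end{lem}

\begin{proof}
Let $Q\in K[[t]][y]$ have degree less than $N_l$. Lagrange interpolation at the $N_l$ distinct nodes $\psi^\zeta$ gives
\[
Q(\varphi)=\sum_{\zeta\in G}L_\zeta\,Q(\psi^\zeta),\qquad
L_\zeta=\prod_{\xi\neq\zeta}\frac{\varphi-\psi^\xi}{\psi^\zeta-\psi^\xi}=\frac{f[\varphi]}{p^\zeta\,u_\zeta}.
\]
By \eqref{equ:f}, $L_1=1+O(t)$, and $\ord L_\zeta=\rho'-c(\zeta)>0$ for $\zeta\neq1$. Hence
\[
\sum_{\zeta\in G} L_\zeta\, h^\zeta=h\,(1+O(t))\qquad\text{for all } h\in K[[t^{e_l}]].
\]
Taking $Q=B(t^n,y)$, we obtain the first assertion.

Now take $Q=nt^nA(t^n,y)+B(t^n,y)\,D\varphi$. Then $Q(\varphi)=\omega[\varphi]$ and
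\begin{equation}\label{equ:nodes}
Q(\psi^\zeta)=\omega[\psi]^\zeta+B[\psi]^\zeta\,Du_\zeta .
\end{equation}
Therefore
\[
\omega[\varphi]=\omega[\psi]\,(1+O(t))+f[\varphi]\sum_{\zeta\in G}\Big(\frac{B[\psi]}{p}\Big)^{\zeta}\,\frac{Du_\zeta}{u_\zeta}.
\]
If $B[\psi]=0$, any $r$ will do. Otherwise, let $m\in e_l\mathbb{Z}$ be the order of $B[\psi]/p$. We have
\[
\Big(\frac{B[\psi]}{p}\Big)^{\zeta}=\frac{B[\psi]}{p}\,(\zeta^m+O(t)),\qquad
\frac{Du_\zeta}{u_\zeta}=c(\zeta)+O(t).
\]
Together with \eqref{equ:f}, this gives \eqref{equ:key} with
\[
r=\sum_{\zeta\in G}\zeta^m c(\zeta).
\]
The sum of the character $\zeta\mapsto\zeta^m$ over a subgroup of $G$ is either $0$ or the order of that subgroup. By \eqref{equ:c}, $r$ is an integer and $r\geq\rho'-\beta_l>0$.
\end{proof}

\begin{cor}\label{cor:key}
Suppose in addition that $A,B\in R_\rho[x,y]$.
\begin{enumerate}[label=(\alph*)]
\item If $\nu(\omega)$ is finite and $\nu(\omega)\leq\mu(\omega)+\rho$, then $\lc(\omega)\in R_\rho$.
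\item If $\nu(\omega)>\mu(\omega)+\rho$, then $\nu(\omega)=\mu(\omega)+\rho'$.
\end{enumerate}
\end{cor}

\begin{proof}
Both $\omega[\psi]$ and $B[\psi]$ lie in $R_\rho[t^{e_l}]$, and $\mu(\omega)=\ord B[\psi]$. The indeterminate $a_{\rho'}$ does not occur in $R_\rho$, so the leading terms of the two summands in \eqref{equ:key} cannot cancel. Thus
\begin{equation}\label{equ:min}
\nu(\omega)=\min\big(\ord\omega[\psi],\ \mu(\omega)+\rho'\big).
\end{equation}
In case (a), only the first summand contributes to the leading term, so $\lc(\omega)$ is a coefficient of $\omega[\psi]$. In case (b), $\ord\omega[\psi]$ exceeds $\mu(\omega)+\rho$, which is a multiple of $e_l$. So $\ord\omega[\psi]\geq\mu(\omega)+\rho+e_l\geq\mu(\omega)+\rho'$ by \eqref{equ:next}, and \eqref{equ:min} gives the result.
\end{proof}

\subsection{Adapted families}
We denote
\[
\hat M_j(\rho)=(R_\rho\setminus\{0\})\,\overline\Omega_j+\sum_{k<j}R_\rho[x]\,\overline\Omega_k .
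\]
If $\rho$ has level $l$, Corollary \ref{cor:key} applies to the elements of $\hat M_j(\rho)$ for all $j\leq 2N_l$.

\begin{defi}\label{def:adapted}
Let $\rho\in\mathcal{E}$ have level $l$. A form $\omega$ of finite value is \emph{active} at $\rho$ if $\nu(\omega)=\mu(\omega)+\rho$, and \emph{passive} at $\rho$ if $\nu(\omega)<\mu(\omega)+\rho$. A family $(\omega_1,\dots,\omega_{2N_l})$ is \emph{adapted to $\rho$} if:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $\omega_j\in\hat M_j(\rho)$ for all $j$;
\item\label{c2} $\nu(\omega_1)\leq\dots\leq\nu(\omega_{2N_l})\leq\nu(\omega_1)+d_l+\rho$;
\item\label{c3} half of the forms are active at $\rho$ and half are passive, and the values of each half represent every class of $e_l\mathbb{Z}/n\mathbb{Z}$ exactly once.
\end{enumerate}
\end{defi}

\begin{pro}\label{pro:adapted}
Every $\rho\in\mathcal{E}$ has an adapted family.
\end{pro}

\begin{proof}
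We argue by induction on $\rho$.

\smallskip
\textbf{The first exponent.} The level $l$ of $\beta_0$ is $0$ or $1$. In both cases $e_l=\gcd(n,\beta_0)$ and $d_l+\beta_0=N_l\beta_0$. Take $\omega_j=\overline\Omega_j$. For $0\leq k<N_l$, the form $y^kdx$ is passive with value $n+k\beta_0$, and $y^kdy$ is active with value $(k+1)\beta_0$. This gives \ref{c1} and \ref{c3}. Since $\beta_0\geq n$, we have
\begin{equation}\label{equ:start}
0\leq\nu(\overline\Omega_2)-\nu(\overline\Omega_1)\leq\beta_0,
\end{equation}
and \ref{c2} follows because $\nu(\overline\Omega_{j+2})=\nu(\overline\Omega_j)+\beta_0$.

\smallskip
\textbf{From $\rho$ to $\rho'$.} Let $(\omega_j)$ be adapted to an exponent $\rho$ of level $l$. By \ref{c3}, congruence of values modulo $n$ splits the family into pairs, each with one active and one passive form. Let $i<j$ be the indices of a pair. By \ref{c2}, $\nu(\omega_j)=\nu(\omega_i)+qn$ with $q\geq0$. Define
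\[
\omega_i'=\omega_i,\qquad \omega_j'=\lc(\omega_i)\,\omega_j-\lc(\omega_j)\,x^q\omega_i .
\]
Then $\omega_j'\in\hat M_j(\rho)$ by Corollary \ref{cor:key}(a).

The forms $\omega_j$ and $x^q\omega_i$ have the same value. One of them is active, so its order $\mu$ equals $\nu(\omega_j)-\rho$. The other is passive, so its order $\mu$ is larger. Hence $\mu(\omega_j')=\nu(\omega_j)-\rho$. On the other hand, $\nu(\omega_j')>\nu(\omega_j)$ by construction. Corollary \ref{cor:key}(b) now gives
\begin{equation}\label{equ:jump}
\nu(\omega_j')=\mu(\omega_j')+\rho'=\nu(\omega_j)+\rho'-\rho .
\end{equation}
So in each pair $\omega_j'$ is active at $\rho'$, while $\omega_i'$ is passive at $\rho'$ because $\rho<\rho'$. The values of the passive half represent $e_l\mathbb{Z}/n\mathbb{Z}$, and those of the active half represent its translate by $\rho'$.

The values are still in order. Indeed, two distinct old values differ by at least $e_l\geq\rho'-\rho$, and two equal ones belong to the same pair, of which only the later member is raised. As $\omega_1'=\omega_1$, we get
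\begin{equation}\label{equ:order}
\nu(\omega_1')\leq\dots\leq\nu(\omega_{2N_l}')\leq\nu(\omega_1')+d_l+\rho' .
\end{equation}

\smallskip
\textbf{Case $\rho'<\beta_{l+1}$.} Here $\rho'$ has level $l$ and is a multiple of $e_l$. So $(\omega_j')$ is adapted to $\rho'$.

\smallskip
\textbf{Case $\rho'=\beta_{l+1}$.} Here $\rho'$ has level $l+1$. With $f$ as in subsection \ref{subsec:trunc}, consider the $2N_{l+1}$ forms
\[
\omega''_{2kN_l+j}=f^k\omega_j'\qquad(0\leq k<n_{l+1},\ 1\leq j\leq 2N_l).
\]
They satisfy \ref{c1}, since $f\in R_\rho[x,y]$ is monic of degree $N_l$ in $y$ and $y\overline\Omega_j=\overline\Omega_{j+2}$. Multiplication by $f^k$ adds $k\overline\beta_{l+1}$ to both $\nu$ and $\mu$, so it preserves being active or passive.

By \eqref{equ:order} and \eqref{equ:d}, the values of the $\omega_j'$ lie in an interval of length $\overline\beta_{l+1}$. Hence the new values are nondecreasing and lie in an interval of length $n_{l+1}\overline\beta_{l+1}=d_{l+1}+\rho'$. This is \ref{c2}.

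Finally, the values of each half of $(\omega_j')$ represent one coset of $e_l\mathbb{Z}/n\mathbb{Z}$ in $e_{l+1}\mathbb{Z}/n\mathbb{Z}$. Since $\overline\beta_{l+1}\equiv\beta_{l+1}$ modulo $e_l$, the integers $k\overline\beta_{l+1}$ with $0\leq k<n_{l+1}$ meet each such coset once. This gives \ref{c3}.
\end{proof}

\subsection{The terminal family}

\begin{proof}[Proof of Theorems \ref{teo:nice} and \ref{teo:algorithm}]
By \eqref{equ:jump} and the definition of the $\omega_j''$, the values of the families just constructed are the successive lists $v$ of Theorem \ref{teo:algorithm}.

For $\rho\geq\beta_g$ there are $2n$ forms and $\rho'=\rho+1$. In passing from $\rho$ to $\rho'$, a pair with values $a\leq b$ yields a passive value $a$ and an active value $b+1$. So the largest passive value never increases, while the smallest active value increases at every step. Eventually the passive forms are the first $n$, and then the first $n$ values are pairwise incongruent modulo $n$.

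Fix any $\rho\geq\beta_g$ for which the first $n$ values are pairwise incongruent, and let $(\omega_1,\dots,\omega_{2n})$ be its family. For $j\leq n$, put $\lambda_j=\nu(\omega_j)$ and $\Omega_{j,\Gamma}=(\omega_j)_\Gamma$. Then $\lambda_1<\dots<\lambda_n$ by \ref{c2}. Let $b_j\in R\setminus\{0\}$ be the coefficient of $\overline\Omega_j$ in $\omega_j$, and let $U\subset\mathcal{C}$ be the set where the nonzero polynomial $\prod_{j=1}^{2n}b_j\lc(\omega_j)$ does not vanish. For $\Gamma\in U$ and $j\leq 2n$, we have
\begin{equation}\label{equ:spec}
\nu_\Gamma((\omega_j)_\Gamma)=\nu(\omega_j),\qquad
(\omega_j)_\Gamma\in\mathbb{C}^*\overline\Omega_j+\sum_{k<j}\mathbb{C}[x]\,\overline\Omega_k .
\end{equation}

Only the decomposition of $\hat\Omega$ remains to be proved. Fix $\Gamma\in U$ and let
\[
V=\mathbb{C}[[x]]\Omega_{1,\Gamma}+\dots+\mathbb{C}[[x]]\Omega_{n,\Gamma}+\mathcal{I}_\Gamma .
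\]
The nonzero terms of a combination $\sum_j h_j(x)\Omega_{j,\Gamma}$ have distinct finite values, so this sum is direct. Every integer $\geq\lambda_n$ is the value of some $x^q\Omega_{j,\Gamma}$. Removing leading terms one after another, a process that converges $x$-adically, we see that $V$ contains every form of value $\geq\lambda_n$. By \ref{c2} and \eqref{equ:spec}, $V$ contains $(\omega_j)_\Gamma$ for all $j\leq2n$, and hence $\overline\Omega_1,\dots,\overline\Omega_{2n}$. Division by the Weierstrass polynomial of $\Gamma$, which has degree $n$ in $y$, shows that these $2n$ forms generate $\hat\Omega/\mathcal{I}_\Gamma$ over $\mathbb{C}[[x]]$. Thus $V=\hat\Omega$.
\end{proof}

\begin{rem}
For $n=6$, $\beta_0=\beta_1=9$ and $\beta_2=10$, we have $\overline\beta_2=19$ and the lists are
\[
\begin{array}{ll}
\rho=9: & 6,9,15,18;\\
\rho=10: & 6,9,16,19,25,28,35,38,44,47,54,57;\\
\rho=11: & 6,9,16,19,26,29,35,38,45,48,55,58.
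\end{array}
\]
So $(\lambda_j)=(6,9,16,19,26,29)$. The values outside the semigroup $\langle6,9,19\rangle$ are $16$, $22$, $26$, $29$, $32$, $35$ and $41$. This agrees with the generic row of the table for this class in \cite[Section 2]{AH2}.
\end{rem}

\section{Case $E\neq\emptyset$}\label{sec:divisor}
Let $E=\{x^{\delta_x}y^{\delta_y}=0\}$ with $\delta_x,\delta_y\in\{0,1\}$. In the setting of \cite[Sections 2 and 4]{FR}, the class $\mathcal{C}$ of a pair $(\Gamma,E)$ is described as in the introduction, with $n\geq2$ and with two changes. One requires $a_{\beta_0,\Gamma}\neq0$. Also, if $\delta_x=1$, then $n$ is the intersection number of $\Gamma$ with $x=0$, so $\beta_0=\beta_1<n$ is allowed. In all cases $\beta_0\geq(1-\delta_x)n$.

The formal $1$-forms leaving $E$ invariant are a free $\mathbb{C}[[x,y]]$-module $\hat\Omega_E$ with basis
\[
(\overline\Omega_1,\overline\Omega_2)=
\begin{cases}
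(dx,\ x^{\delta_x}dy)&\text{if }\delta_y=0,\\
(x^{\delta_x}dy,\ y\,dx)&\text{if }\delta_y=1.
\end{cases}
\]
We put $\overline\Omega_{j+2}=y\overline\Omega_j$ and define $\hat M_j(\rho)$ using these forms.

\begin{teo}[{cf. \cite[Theorem 4.1]{FR}}]
With this notation, Theorem \ref{teo:nice} holds with $\hat\Omega_E$ and $\mathcal{I}_\Gamma\cap\hat\Omega_E$ in place of $\hat\Omega$ and $\mathcal{I}_\Gamma$. Theorem \ref{teo:algorithm} holds with initial sequence $\nu(\overline\Omega_1),\nu(\overline\Omega_2),\dots$
\end{teo}

\begin{proof}
Two points need checking: the first exponent in Proposition \ref{pro:adapted}, and the validity of Lemma \ref{lem:key} on $\hat M_j(\rho)$ for $j\leq2N_l$. The rest of section \ref{sec:empty} applies unchanged.

At $\beta_0$, the form $y^{k+\delta_y}dx$ is passive with value $n+(k+\delta_y)\beta_0$, and $x^{\delta_x}y^kdy$ is active with value $\delta_xn+(k+1)\beta_0$. This gives \ref{c3}. The difference $\nu(\overline\Omega_2)-\nu(\overline\Omega_1)$ equals $\beta_0-(1-\delta_x)n$ if $\delta_y=0$, and $(1-\delta_x)n$ if $\delta_y=1$. So \eqref{equ:start} holds, and \ref{c2} follows as before.

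If $\delta_y=0$, Lemma \ref{lem:key} applies as stated, since its proof does not use $\beta_0\geq n$. If $\delta_y=1$, we need its conclusion for $\omega=yA\,dx+B\,dy$, where $A$ and $B$ have degree less than $N_l$ in $y$. In its proof, take
\[
Q=nt^n\varphi\,A(t^n,y)+B(t^n,y)\,D\varphi .
\]
We still have $Q(\varphi)=\omega[\varphi]$, and \eqref{equ:nodes} becomes
\[
Q(\psi^\zeta)=\frac{\varphi}{\psi^\zeta}\,\omega[\psi]^\zeta+B[\psi]^\zeta\Big(Du_\zeta-u_\zeta\frac{D\psi^\zeta}{\psi^\zeta}\Big).
\]
The series $\varphi/\psi^\zeta$ are units and $\varphi/\psi=1+O(t)$, so the first terms again contribute $\omega[\psi](1+O(t))$. Since $D\psi^\zeta/\psi^\zeta=\beta_0+O(t)$, the function $c$ is replaced by $c-\beta_0$ in the formula for $r$. This only removes the first term of \eqref{equ:c}, so $r\geq\rho'-\beta_l>0$ still holds.
\end{proof}

\end{document}
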